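\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of an inequality for the M\"obius function of a lower
Eulerian Cohen-Macaulay poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\kk{{\mathbf k}}
\def\aA{{\mathcal A}}
\def\bB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\fF{{\mathcal F}}
\def\mM{{\mathcal M}}
\def\sm{\smallsetminus}
\newcommand{\qed}{\hfill $\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of an inequality of Athanasiadis for the M\"obius
function of a lower Eulerian Cohen-Macaulay poset with a maximum element
adjoined. The proof consists of choosing a basis of maximal chains for the top
cohomology of the poset and counting. It bounds each term of the inequality
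separately and applies to elements of every rank.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a finite poset with least element $\hat{0}$ and M\"obius function
$\mu_P$ (our terminology follows \cite[Chapter 3]{StaEC1}; see also Section
\ref{sec:pre}). One says that $P$ is \emph{lower Eulerian} if each of its closed
intervals $[u,v]$ is graded, with $\mu_P(u,v) = 1$ when the length of $[u,v]$ is
even and $\mu_P(u,v) = -1$ when it is odd. We write $\aA(P)$ and $\mM(P)$ for the
sets of atoms and maximal elements of $P$, and $\hat{P}$ for $P$ with a new
greatest element $\hat{1}$ adjoined. The purpose of this paper is to give a short
proof of the following result.

\begin{theorem} {\rm (Athanasiadis \cite[Theorem 1.1]{Ath12})} \label{thm:main}
Suppose that $P$ is lower Eulerian and Cohen-Macaulay over some field. Let
$\alpha(y)$ be the number of atoms $x \le y$ and set $\alpha_P = \min_{y \in
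\mM(P)} \alpha(y)$. Then
\begin{equation} \label{eq:main}
  \sum_{x \in \aA(P)} |\mu_{\hat{P}} (x, \hat{1})| \ \ge \ \alpha_P \,
  |\mu_{\hat{P}} (\hat{0}, \hat{1})|.
\end{equation}
\end{theorem}

The interest in (\ref{eq:main}) comes from face enumeration. Stanley
\cite[Conjecture 4.2 (b)]{Sta87} conjectured that lower Eulerian Cohen-Macaulay
meet-semilattices have nonnegative toric $h$-vectors, and Adin \cite[Question
1]{Ad96} asked whether Cohen-Macaulay cubical complexes have nonnegative cubical
$h$-vectors. As shown in \cite[Section 5]{Ath12}, Theorem \ref{thm:main} settles
both problems for the next to last entry.

The proof in \cite{Ath12}, which is the only one we know of, studies two
truncations of $P$. It rewrites (\ref{eq:main}) in terms of their Euler
characteristics, by means of Walker's homeomorphism for the poset of intervals
\cite{Wa88}. It then compares their homology groups, using rank selection, the
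theory of Buchsbaum* complexes \cite{AW} and an extension of a theorem of Browder
and Klee \cite{BK}. None of these tools is needed here. We obtain
(\ref{eq:main}) by summing the following bounds over the atoms.

\begin{theorem} \label{thm:local}
For $P$ as in Theorem \ref{thm:main}, there is a set $\bB \subseteq \mM(P)$ with
exactly $|\mu_{\hat{P}} (\hat{0}, \hat{1})|$ elements such that
\begin{equation} \label{eq:local}
  |\mu_{\hat{P}} (x, \hat{1})| \ \ge \ \# \{ y \in \bB : y \ge x \}
  \qquad \mbox{for every } x \in P.
\end{equation}
\end{theorem}

For example, if $P$ is the face poset of a connected graph with at least one
edge, then one may take for $\bB$ the set of edges outside a spanning tree. For a
vertex $x$, the bound says that at most $\deg(x) - 1$ of these edges meet $x$. In
general, each $y \in \mM(P)$ determines, up to sign, a class in the top cohomology
of $P \sm \{\hat{0}\}$, and $\bB$ indexes a basis formed by such classes. The
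classes with $y \ge x$ lie in the image of the top cohomology of the interval
$(x, \hat{1})$, and this gives (\ref{eq:local}).

Two earlier arguments are close to ours. The idea of indexing a basis by maximal
elements appears in \cite[Section 4]{Ath12}, where it is applied to the homology
of a truncation of $P$ (see Remark \ref{rem:compare}). For simplicial complexes,
Cohen-Macaulay or not, Abu-Fraiha and Meshulam \cite[Theorem 8]{AM} bound the top
Betti number by those of the links. They delete facets one at a time and use
Mayer-Vietoris sequences (see Remark \ref{rem:cells}).

Section \ref{sec:pre} collects the standard facts we need. Both theorems are
proved in Section \ref{sec:proof}. Section \ref{sec:app} records some
consequences of the proof.

\section{Preliminaries}
\label{sec:pre}

In this section and the next, $P$ is a lower Eulerian poset which is
Cohen-Macaulay over a field $\kk$. Homology and cohomology are reduced and have
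coefficients in $\kk$. General references are \cite{Bj95, Wac07}.

\subsection{Open intervals}
\label{subsec:intervals}

The \emph{order complex} $\Delta(P)$ is the simplicial complex of chains of $P$.
The Cohen-Macaulay property means that the link of every face of $\Delta(P)$,
including the empty face, has no homology below its top dimension. This forces
$\Delta(P)$ to be pure \cite[Section 11]{Bj95}, say of dimension $d$. Thus $P$ has
a rank function $\rho$, with $\rho(\hat{0}) = 0$ and $\rho(y) = d$ for all $y \in
\mM(P)$. We set $\rho(\hat{1}) = d+1$.

For $u < v$ in $\hat{P}$, let $\Delta(u,v)$ be the order complex of the open
interval $(u,v)$. It is pure of dimension $\rho(v) - \rho(u) - 2$. It is also a
link in $\Delta(P)$, namely that of the union of a maximal chain of $\{z \in P : z
\le u\}$ and a maximal chain of $\{z \in P : z \ge v\}$. Hence it has no homology
below its top dimension.

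\begin{lemma} \label{lem:intervals}
Let $u < v$ be elements of $P$.
\begin{itemize}
\item[{\rm (i)}] If $\rho(v) - \rho(u) = 2$, then $(u,v)$ has exactly two
elements.
\item[{\rm (ii)}] If $\rho(v) - \rho(u) \ge 3$, then $\Delta(u,v)$ is connected.
\end{itemize}
\end{lemma}

\noindent
\emph{Proof.}
In case (i) we have $1 = \mu_P(u,v) = \#(u,v) - 1$. In case (ii) the complex
$\Delta(u,v)$ has positive dimension, so $\widetilde{H}_0 (\Delta(u,v)) = 0$.
\qed

\subsection{Top cohomology}
\label{subsec:top}

For $x \in P$, let $\cC(x)$ be the set of saturated chains of $P$ which start at
$x$ and end at a maximal element. In particular, $\cC(\hat{0})$ is the set of
maximal chains of $P$. Let $V(x)$ be the $\kk$-vector space with generators $[c]$,
for $c \in \cC(x)$, and relations
\begin{equation} \label{eq:rel}
  \sum_{c' \in \cC(x): \ c' \, \supseteq \, c \sm \{z\}} [c'] \ = \ 0,
\end{equation}
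one for each $c \in \cC(x)$ and each $z \in c$ other than $x$. This is the
familiar presentation of the top cohomology of a graded poset \cite[Lecture
1]{Wac07}, as we now recall.

\begin{proposition} \label{prop:dim}
We have $\dim_\kk V(x) = |\mu_{\hat{P}} (x, \hat{1})|$ for every $x \in P$.
\end{proposition}

\noindent
\emph{Proof.}
Orient the faces of $\Delta(x, \hat{1})$ by the order of $P$. The facets are the
sets $c \sm \{x\}$ with $c \in \cC(x)$, and the faces of codimension one are the
sets $c \sm \{x,z\}$ with $c$ and $z$ as in (\ref{eq:rel}). In all facets
containing $c \sm \{x,z\}$, the additional element has rank $\rho(z)$ and so
occupies the same position. The coboundary of $c \sm \{x,z\}$ is therefore the sum
of these facets, up to an overall sign. It follows that $V(x)$ is the top
cohomology group of $\Delta(x, \hat{1})$. (For maximal $x$ this reads $V(x) =
\widetilde{H}^{-1} (\{\varnothing\}) = \kk$.)

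All other reduced Betti numbers of $\Delta(x, \hat{1})$ vanish. Hence $\dim_\kk
V(x)$ is the absolute value of the reduced Euler characteristic of $\Delta(x,
\hat{1})$. By Hall's theorem \cite[Proposition 3.8.6]{StaEC1}, this Euler
characteristic equals $\mu_{\hat{P}} (x, \hat{1})$.
\qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first show that, up to sign, the class of a maximal chain depends only on its
last element. The induction is the usual one for showing that Cohen-Macaulay
complexes are strongly connected; see \cite[Section 11]{Bj95}.

\begin{lemma} \label{lem:sign}
If two maximal chains $c, c'$ of $P$ end at the same element, then $[c] = \pm
[c']$ in $V(\hat{0})$.
\end{lemma}

\noindent
\emph{Proof.}
We prove that $[c] = \pm [c']$ whenever $c$ and $c'$ both contain elements $u \le
v$ of $P$ and agree outside $(u,v)$. The lemma is the case in which $u = \hat{0}$
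and $v$ is maximal. We use induction on $n = \rho(v) - \rho(u)$ and may assume that
$c \ne c'$, so that $n \ge 2$.

If $n = 2$, let $z$ be the element of $c$ in $(u,v)$. By Lemma \ref{lem:intervals}
(i), the only maximal chains containing $c \sm \{z\}$ are $c$ and $c'$. Thus
(\ref{eq:rel}) reads $[c] + [c'] = 0$.

If $n \ge 3$, let $\fF$ be the set of maximal chains which agree with $c$ outside
$(u,v)$. Suppose that two members of $\fF$ pass through the same $w \in (u,v)$. One
can be turned into the other by changing first its part in $(u,w)$ and then its
part in $(w,v)$, so by induction their classes agree up to sign. Each $w \in (u,v)$
therefore determines a class up to sign, namely that of any member of $\fF$
through $w$. Comparable elements of $(u,v)$ lie on a common member of $\fF$ and so
determine the same class. By Lemma \ref{lem:intervals} (ii), all elements of
$(u,v)$ determine the same class. Since $c$ and $c'$ both meet $(u,v)$, we get $[c]
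= \pm [c']$.
\qed

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:local}.}
For each $y \in \mM(P)$, let $e_y \in V(\hat{0})$ be the class of some maximal
chain ending at $y$. These vectors span $V(\hat{0})$ by Lemma \ref{lem:sign}.
Choose $\bB \subseteq \mM(P)$ so that $(e_y)_{y \in \bB}$ is a basis. Then $\# \bB
= |\mu_{\hat{P}} (\hat{0}, \hat{1})|$ by Proposition \ref{prop:dim}.

Given $x \in P$, fix a maximal chain $a$ of $[\hat{0}, x]$. The map $c \mapsto a
\cup c$ is a bijection from $\cC(x)$ to the set of maximal chains of $P$ which
contain $a$. It carries the relation (\ref{eq:rel}) for $c$ and $z$ to the relation
for $a \cup c$ and $z$, because $z \notin a$ and hence every chain in the latter
relation contains $a$. So it induces a linear map
$$ V(x) \longrightarrow V(\hat{0}). $$
If $y \in \bB$ and $y \ge x$, then some $c \in \cC(x)$ ends at $y$, and $[c]$ is
mapped to $\pm e_y$ by Lemma \ref{lem:sign}. These vectors $e_y$ are linearly
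independent, so $\dim_\kk V(x) \ge \# \{y \in \bB : y \ge x\}$. By Proposition
\ref{prop:dim}, this is (\ref{eq:local}).
\qed

\medskip
\noindent
\emph{Proof of Theorem \ref{thm:main}.}
When (\ref{eq:local}) is summed over the atoms, each $y \in \bB$ is counted
$\alpha(y)$ times. Hence
\begin{equation} \label{eq:sum}
  \sum_{x \in \aA(P)} |\mu_{\hat{P}} (x, \hat{1})| \ \ge \ \sum_{y \in \bB}
  \alpha(y) \ \ge \ \alpha_P \cdot \# \bB \ = \ \alpha_P \, |\mu_{\hat{P}}
  (\hat{0}, \hat{1})|,
\end{equation}
as required.
\qed

\begin{remark} \label{rem:compare} {\rm
The proof in \cite[Section 4]{Ath12} selects a set of maximal elements indexing a
basis for the top homology of $P \sm (\mM(P) \cup \{\hat{0}\})$. The first
inequality in (\ref{eq:sum}) is implicit there, with the complement of that set in
the role of $\bB$. Working with the cohomology of $P \sm \{\hat{0}\}$ itself lets
one treat each $x$ separately, and then no surjectivity statement has to be
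proved.}
\end{remark}

\section{Applications}
\label{sec:app}

Summing (\ref{eq:local}) over the elements of any fixed rank, instead of the
atoms, gives the following extension of Theorem \ref{thm:main}.

\begin{corollary} \label{cor:ranks}
Let $P$ be a lower Eulerian Cohen-Macaulay poset of rank $d$ and let $0 \le r \le
d$. If every maximal element of $P$ is greater than or equal to at least $m$
elements of rank $r$, then
$$ \sum_{\rho(x) = r} |\mu_{\hat{P}} (x, \hat{1})| \ \ge \ m \, |\mu_{\hat{P}}
   (\hat{0}, \hat{1})|. $$
\end{corollary}

For $r \ge 1$ one may take $m = \binom{d}{r}$ if $P$ is simplicial, and $m =
2^{d-r} \binom{d-1}{r-1}$ if $P$ is cubical. For $r = 1$, the difference of the
two sides is then the entry of index $d-1$ of the simplicial or cubical $h$-vector
of $P$, respectively \cite[Sections 1 and 5]{Ath12}.

\begin{remark} \label{rem:cells} {\rm
The bounds on $\dim_\kk V(x)$ in Section \ref{sec:proof} use only that $P$ is
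graded, has a least element and satisfies the two conclusions of Lemma
\ref{lem:intervals}. For every such poset, Theorem \ref{thm:local} and Corollary
\ref{cor:ranks} therefore hold with $|\mu_{\hat{P}} (x, \hat{1})|$ replaced by the
top reduced Betti number of $\Delta(x, \hat{1})$. This covers the face posets of
all finite pure regular cell complexes. For a pure simplicial complex $\Gamma$ of
dimension $d-1$, one recovers the inequality
$$ \sum_{\sigma \in \Gamma: \ \# \sigma = r} \dim_\kk \widetilde{H}_{d-r-1}
   ({\rm lk}_\Gamma (\sigma)) \ \ge \ \binom{d}{r} \dim_\kk \widetilde{H}_{d-1}
   (\Gamma) $$
of Abu-Fraiha and Meshulam \cite[Theorem 8]{AM}.}
\end{remark}

\end{document}
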